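# The exact order of the error of least squares in noisy phase retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Xu proved that the intensity least-squares estimator with $m\ge Cd$ complex Gaussian measurements has lifted error $O(\|\eta\|_2/\sqrt m)$. We replace $\|\eta\|_2/\sqrt m$ by an explicit smaller norm of the noise. We prove that, for every noise vector, this norm is the exact order of the worst-case error over signals. For a fixed signal we prove a finer two-sided estimate, again for every noise vector. The two results need only $m\ge(4+\varepsilon)d$ and $m\ge(2+\varepsilon)d$ measurements, and the constants 4 and 2 are optimal. As a consequence we obtain the exact rates under heavy-tailed noise. The rate $\sqrt{d/m}$ requires four moments uniformly over signals, and three moments for a fixed unit signal.

## 1. Introduction

Let $A$ be an $m\times d$ matrix of independent standard complex Gaussians, with rows $a_j^*$. We observe $b_j=|a_j^*x_0|^2+\eta_j$. As in [HX], the noise $\eta\in\mathbb R^m$ is fixed or independent of $A$. Throughout, $\hat x$ denotes any global minimizer of
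$$F(x)=\sum_{j=1}^m\big(|a_j^*x|^2-b_j\big)^2,\qquad x\in\mathbb C^d .$$
Write
$$\kappa=\frac md,\qquad \langle v\rangle=\frac1m\sum_jv_j,\qquad \operatorname{dist}(x,x_0)=\min_{\phi}\|x-e^{i\phi}x_0\|.$$
Let $\sigma_k$ be the root mean square of the $k$ entries of $\eta$ of largest modulus. Thus $\sigma_1=\|\eta\|_\infty$ and $\sigma_m=\|\eta\|/\sqrt m$.

### 1.1 Previous results

A bound $\|\hat x\hat x^*-x_0x_0^*\|_F\lesssim\mathcal B$ implies $\operatorname{dist}(\hat x,x_0)\lesssim\min\{\sqrt{\mathcal B},\mathcal B/\|x_0\|\}$; see (1) below. The following values of $\mathcal B$ are known when $m\ge Cd$, with $C$ an unspecified constant.

* The main theorem of Huang and Xu [HX] gives $\mathcal B=\sigma_m$. They prove a matching lower bound when $m\gtrsim d\log m$, for noise with $|\langle\eta\rangle|\asymp\sigma_m\asymp1$ and $\sigma_1\lesssim\log m$.
* Chen and Ng [CN] give $\mathcal B=|\langle\eta\rangle|+\kappa^{-1/2}\sigma_1$.
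* The standard low-rank argument gives $\mathcal B=m^{-1}\|\sum_j\eta_ja_ja_j^*\|$. McRae [M] proves this bound for second-order critical points of an overparametrized version of $F$. Bernstein's inequality, as in [HX, Lemma 3.3], turns it into $\mathcal B=|\langle\eta\rangle|+\kappa^{-1/2}\sigma_m+\kappa^{-1}\sigma_1$.

For centered sub-Gaussian noise, the rate $\kappa^{-1/2}$ was obtained up to logarithms in [LM] (real case) and [CN]. Huang, Li and Needell [HLN] state the rate $\kappa^{-1/2}$, uniformly over signals, for centered i.i.d. noise with a finite moment of any order $q>2$. Corollary 3 shows that this statement needs a correction when $q<4$.

To my knowledge, no earlier result determines the error for a general noise vector.

### 1.2 The worst case over signals

For $d\le n\le m$ define
$$N_n(\eta)=|\langle\eta\rangle|+\sqrt{\frac nm}\;\sigma_m+\frac nm\;\sigma_{\lceil n^2/m\rceil},\qquad N(\eta)=N_d(\eta).$$

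**Theorem 1.** *Let $\varepsilon>0$, $m\ge(4+\varepsilon)d$ and $\eta\in\mathbb R^m$. The constants below depend only on $\varepsilon$.*

*(a) Fix $n\in[d,m]$. With probability at least $1-5e^{-n}$, for all $x_0\in\mathbb C^d$ and all minimizers $\hat x$,*
$$\|\hat x\hat x^*-x_0x_0^*\|_F\le CN_n(\eta),\qquad \operatorname{dist}(\hat x,x_0)\le C\min\Big\{\sqrt{N_n(\eta)},\ \frac{N_n(\eta)}{\|x_0\|}\Big\}.$$

*(b) With probability at least $1-Ce^{-cd}$ there is $x_0\ne0$, depending on $A$ and $\eta$, for which every minimizer satisfies*
$$\|\hat x\hat x^*-x_0x_0^*\|_F\ge cN(\eta),\qquad \operatorname{dist}(\hat x,x_0)\ge c\,\frac{N(\eta)}{\|x_0\|}.$$

Since $\sigma_k\le\sqrt{m/k}\,\sigma_m$, we have $N_n(\eta)\le3\sigma_m$. So the case $n=m$ recovers the theorem of [HX], now at the optimal oversampling constant. The case $n=d$ cannot be improved for any $\eta$, by (b).

The gain can be a power of the dimension. Let $m=d^{3/2}$, and let $\eta$ be a balanced $\pm1$ vector with one entry replaced by $\sqrt d$. The three explicit bounds in §1.1 are all of order at least 1, whereas $N(\eta)\asymp d^{-1/4}$.

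### 1.3 A fixed signal

Normalize $\|x_0\|=1$. For general $x_0\neq0$, replace $\eta$ by $\eta/\|x_0\|^2$ and $\operatorname{dist}$ by $\operatorname{dist}/\|x_0\|$. Let $u$ be the noise clipped at level $\kappa$:
$$u_j=\max\{-\kappa,\min\{\eta_j,\kappa\}\}.$$
For $\theta>0$ define
$$\Psi_\theta(\eta)=\langle u\rangle^2+\frac{\langle u^2\rangle}{\kappa}+\frac1d\sum_{j:\ \eta_j>\theta\kappa}\eta_j .$$

**Theorem 2.** *Let $\varepsilon>0$ and $p\in(0,1)$. There are positive constants $c,C,d_0$ and $\theta_-\le1\le\theta_+$, depending only on $\varepsilon$ and $p$, with the following property. Let $d\ge d_0$ and $m\ge(2+\varepsilon)d$. Fix a unit vector $x_0$ and any $\eta\in\mathbb R^m$. With probability at least $1-p$, every minimizer satisfies*
$$c\min\{1,\Psi_{\theta_+}(\eta)\}\ \le\ \min\{1,\operatorname{dist}^2(\hat x,x_0)\}\ \le\ C\min\{1,\Psi_{\theta_-}(\eta)\}.$$
*The lower bound holds for every local minimizer as well.*

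The three terms of $\Psi_\theta$ are a bias, a variance and the mass of the large positive outliers. A negative outlier has bounded influence, however large it is.

The two sides differ in the cutoff $\theta$ because the error really does jump in that range. For the single outlier $\eta=(t,0,\dots,0)$ and $\kappa\le d$, the theorem gives squared error of order $1/d$ at $t=\theta_-\kappa$, and at least $c\kappa/d$ at $t=2\theta_+\kappa$.

Section 6.2 shows that the constants 4 and 2 in the two theorems cannot be lowered.

### 1.4 Heavy tails

**Corollary 3.** *Let $\alpha>2$. Let the $\eta_j$ be i.i.d., centered and independent of $A$, with $\mathbb P(|\eta_j|>t)\le t^{-\alpha}$ for all $t>0$. Let $m\ge(4+\varepsilon)d$ and $d\ge d_0$. Each of the following holds with probability at least $1-p$, with constants depending only on $\alpha,\varepsilon,p$.*

*(a) For all $x_0$: $\ \|x_0\|\operatorname{dist}(\hat x,x_0)\le C\kappa^{-\min\{1/2,\ 1-2/\alpha\}}$.*

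*(b) For a fixed unit vector $x_0$: $\ \operatorname{dist}(\hat x,x_0)\le C\kappa^{-\min\{1/2,\ \alpha/2-1\}}$.*

*Suppose moreover that $m\le cd^{3/2}$, and that $\eta_j$ is symmetric with $\mathbb P(|\eta_j|>t)=t^{-\alpha}$ for $t\ge1$. Then each bound is attained up to a constant with probability at least $1-p$. In (a) it is attained at a deterministic $x_0$.*

So the uniform rate $\kappa^{-1/2}$ stated in [HLN] holds in our setting when $q\ge4$. For $2<q<4$ it cannot hold under the sole assumption $m\gtrsim d$: take $\alpha\in(q,4)$, fix a large $\kappa$, and let $d\to\infty$. For $q<3$ it fails even at a fixed unit signal.

## 2. Tools

The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|\cdot\|_*$ the nuclear norm. Products and moduli of vectors in $\mathbb C^m$ are taken entrywise. For $S\subset\{1,\dots,m\}$, $A_S$ and $v_S$ denote restrictions to the rows in $S$, and $\mathbb C^S$ is the space of vectors supported on $S$. Note that $A^*q=\sum_jq_ja_j$.

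### Deterministic facts

Put $\Sigma=\|x\|^2+\|x_0\|^2$ and $t=|x_0^*x|$. Then $\operatorname{dist}^2(x,x_0)=\Sigma-2t$ and $2\|xx^*-x_0x_0^*\|_F^2\ge\Sigma^2-4t^2$. Hence
$$2\|xx^*-x_0x_0^*\|_F^2\ge\operatorname{dist}^2(x,x_0)\,\max\{\|x_0\|^2,\operatorname{dist}^2(x,x_0)\}.\tag{1}$$

Almost surely $A$ is injective, so the minimizers of $F$ form a nonempty compact set. If $x$ is a local minimizer and $y=Ax$, then
$$A^*\big((b-|y|^2)\,y\big)=0,\tag{2}$$
$$\sum_j(2|y_j|^2-b_j)\,|a_j^*v|^2\ge0\qquad\text{for all }v\in\mathbb C^d.\tag{3}$$
Equation (2) says that the gradient vanishes. Inequality (3) follows by adding the second derivatives of $F$ in the directions $v$ and $iv$.

### Standard Gaussian estimates

**(G1)** Let $g_j$ be independent standard Gaussian vectors in $\mathbb C^k$, let $\lambda$ be a fixed real vector, and let $t\ge k$. With probability at least $1-2e^{-t}$,
$$\Big\|\sum_j\lambda_j(g_jg_j^*-I)\Big\|\le C\big(\sqrt t\,\|\lambda\|+t\|\lambda\|_\infty\big).$$
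This is Bernstein's inequality [V, Theorem 2.8.2] with a union bound over a $1/4$-net of size $9^{2k}$. Taking all $\lambda_j=1$ gives the next two statements.

**(G2)** With probability at least $1-2e^{-m}$, $\|A\|^2\le Cm$.

**(G3)** There is an absolute constant $\gamma\in(0,1/100)$ with the following property. Consider a standard complex Gaussian matrix with one dimension in $[d/3,d]$ and the other at most $4\gamma d$. With probability at least $1-2e^{-\gamma d}$, all its singular values lie in $[\sqrt d/2,\,2\sqrt d]$.

We fix this $\gamma$ for the rest of the paper.

### Lower isometry at the optimal oversampling

The next lemma uses the familiar net and small-ball argument for smallest singular values. For real Gaussian frames, stability at every oversampling ratio above 2 is due to [BCMN].

**Lemma 4.** *With probability at least $1-3e^{-m}$, the inequality*
$$\sum_j(a_j^*Ha_j)^2\ge c_\varepsilon\, m\|H\|_F^2$$
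*holds*

*(a) for all $H=xx^*-x'x'^*$, if $m\ge(4+\varepsilon)d$;*

*(b) for all $H=xx^*-x_0x_0^*$, if $x_0$ is a fixed unit vector, $d\ge2$ and $m\ge(2+\varepsilon)d$.*

*Proof.* Let $\mathcal H$ be the set of nonzero matrices in question, normalized to have $\|H\|_F=1$.

In case (a), each $H\in\mathcal H$ has at most one positive and one negative eigenvalue. So $H=ff^*-gg^*$ with $\|f\|,\|g\|\le1$.

In case (b), $H=[x_0\ v]\,Q\,[x_0\ v]^*$. Here $v$ is a unit vector in $x_0^\perp\cong\mathbb R^{2d-2}$, and $Q$ lies in the two-dimensional sphere of real symmetric $2\times2$ matrices with $\|Q\|_F=1$.

Both parametrizations are Lipschitz into the nuclear norm, with absolute constants. So for $\delta\in(0,1)$ there is a $\delta$-net $\mathcal N\subset\mathcal H$ in that norm with $|\mathcal N|\le(C/\delta)^D$, where $D=4d$ in (a) and $D=2d$ in (b).

Suppose that (G2) holds and that some $H\in\mathcal H$ has $\sum_j(a_j^*Ha_j)^2\le\delta^2m$. Its nearest point $H_0\in\mathcal N$ then satisfies
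$$\sum_j|a_j^*H_0a_j|\le\delta m+\|A\|^2\|H-H_0\|_*\le C\delta m.$$

For fixed $H_0$, the variable $a_j^*H_0a_j$ has the law of $\lambda_1E_1+\lambda_2E_2$, where $E_1,E_2$ are independent standard exponentials and $|\lambda_1|\ge1/\sqrt2$. Its density is therefore at most $\sqrt2$. The $\ell_1$-ball of radius $r$ in $\mathbb R^m$ has volume $(2r)^m/m!$. So the last display has probability at most $(C\delta)^m$.

The union bound over $\mathcal N$ gives probability at most $(C\delta^{1-D/m})^m$. Since $1-D/m\ge\varepsilon/(4+\varepsilon)$, this is at most $e^{-m}$ for a suitable $\delta=\delta(\varepsilon)$. ∎

### A truncated fourth moment

The sum $\sum_j|a_j^*x|^4$ is not $O(m)$ uniformly on the sphere unless $m\gtrsim d^2$. Truncation at level $\kappa$ repairs this with no logarithmic loss.

**Lemma 5.** *With probability at least $1-e^{-d}$, for all $x,h,v\in\mathbb C^d$ with $\|x\|\le1$,*
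$$\sum_j\min\{|a_j^*x|^2,\kappa\}\,|a_j^*h|\,|a_j^*v|\le Cm\|h\|\|v\|.$$

*Proof.* Let $\varphi(t)=t^2\min\{t^2,\kappa\}$ and $\Phi(x)=\sum_j\varphi(|a_j^*x|)$. For a standard complex Gaussian $g$, the inequality $e^s\le1+se^s$ gives
$$\mathbb E\,e^{\varphi(|g|)/(2\kappa)}\le1+\frac1{2\kappa}\,\mathbb E\,|g|^4e^{|g|^2/2}=1+\frac8\kappa .$$
So $\mathbb P(\Phi(x)>30m)\le e^{8d-15d}$ for each unit vector $x$. A $1/8$-net of the sphere has at most $17^{2d}\le e^{6d}$ points. Hence $\Phi\le30m$ on the net with probability at least $1-e^{-d}$.

For $s,t\ge0$ and $\lambda\in[0,1]$ we have $\varphi(s+t)\le16(\varphi(s)+\varphi(t))$ and $\varphi(\lambda t)\le\lambda^2\varphi(t)$. So the maximum $\Phi^*$ of $\Phi$ on the sphere satisfies $\Phi^*\le480m+\Phi^*/4$. Thus $\Phi\le640m$ on the unit ball.

Finally, $\min\{r^2,\kappa\}\,st\le\varphi(\max\{r,s,t\})\le\varphi(r)+\varphi(s)+\varphi(t)$. This proves the claim for unit $h$ and $v$, and homogeneity gives the rest. ∎

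## 3. Proof of Theorem 1

### 3.1 The upper bound

Let $k=\lceil n^2/m\rceil$. We split $\eta=\eta'+\eta''$, as in the computation of the $K$-functional of $(\ell_2,\ell_\infty)$. If $k=1$, put $\eta''=0$. If $k\ge2$, let $\eta''$ consist of the $k$ entries of largest modulus; here $k\le2n^2/m$. In both cases
$$\|\eta'\|_\infty\le\sigma_k,\qquad \frac{\|\eta''\|}{\sqrt m}\le\sqrt2\,\frac nm\,\sigma_k,\qquad|\langle\eta'\rangle|\le|\langle\eta\rangle|+\frac{\|\eta''\|}{\sqrt m}.$$
By (G1) with $t=n$, the matrix $M=m^{-1}\sum_j\eta_j'a_ja_j^*$ satisfies $\|M\|\le CN_n(\eta)$ with probability at least $1-2e^{-n}$. Assume this event and that of Lemma 4(a).

Let $H=\hat x\hat x^*-x_0x_0^*$ and $\rho_j=a_j^*Ha_j$. Since $F(\hat x)\le F(x_0)$ and $H$ has rank at most 2,
$$\|\rho\|^2\le2\sum_j\eta_j\rho_j\le2\sqrt2\,m\|M\|\|H\|_F+2\|\eta''\|\|\rho\|.$$
Lemma 4 gives $\|H\|_F\le C\|\rho\|/\sqrt m$. Substituting, we get $\|\rho\|/\sqrt m\le C\|M\|+2\|\eta''\|/\sqrt m$. Hence $\|H\|_F\le CN_n(\eta)$, and (1) gives the bound on the distance. ∎

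### 3.2 The lower bound

We may assume that $d$ is large and $\eta\neq0$. Let
$$\mathcal E=\sup_{x_0\ne0}\ \min_{\hat x}\ \|x_0\|\operatorname{dist}(\hat x,x_0).$$
By (1), it suffices to show $\mathcal E\ge cN(\eta)$. We work on the events of (G2) and Lemma 5, and we may assume $\mathcal E<\infty$.

**Linearization.** Let $e$ be any unit vector and $z=Ae$. For each $R>0$, the signal $x_0=R\,e$ has a minimizer of the form $R\,e+h_R/R$ with $\|h_R\|\le\mathcal E$. Divide (2) by $R$ and let $R\to\infty$ along a sequence for which $h_R$ converges to some $h$. This gives
$$A^*\big((\eta-\rho)z\big)=0,\qquad\text{where }\rho_j=2\operatorname{Re}(\bar z_j\,a_j^*h)\text{ and }\|h\|\le\mathcal E.\tag{4}$$

**A test inequality.** Write $A=[A_1\ G]$, where $A_1$ has $\lfloor d/2\rfloor$ columns. Suppose that $e$ is a function of $A_1$ and is supported on the first $\lfloor d/2\rfloor$ coordinates. Then $z$ is independent of $G$.

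Let $D=\{j:|z_j|^2>K\kappa\}$. By (G2), $|D|\le Cd/K$. Fix an absolute constant $K\ge4/\gamma$ for which this gives $|D|\le\gamma d$.

Put $q=(\eta-\rho\mathbf 1_D)z$. By (4), $A^*q=A^*(\rho z\mathbf 1_{D^c})$. For $j\notin D$ we have $|\rho_jz_j|\le2K\min\{|z_j|^2,\kappa\}|a_j^*h|$. So Lemma 5 gives $\|A^*q\|\le Cm\mathcal E$.

The vector $q$ lies in $\operatorname{span}(\eta z)+\mathbb C^D$. This subspace is determined by $A_1$ and has dimension at most $4\gamma d$. Apply (G3), conditionally on $A_1$, to the restriction of $G^*$ to it. Outside an event of probability $2e^{-\gamma d}$ we get $\|A^*q\|\ge\|G^*q\|\ge\sqrt d\,\|q\|/2$. Therefore
$$\frac{\sqrt d}m\Big(\sum_{j\notin D}\eta_j^2|z_j|^2\Big)^{1/2}\le C\mathcal E.\tag{5}$$
We apply (5) to two choices of $e$, and (4) to a third.

**The second term of $N$.** For a column $z$ of $A_1$, let $X=\sum_j\eta_j^2\mathbf 1\{1\le|z_j|^2\le2\}$. Then $0\le X\le\|\eta\|^2$ and $\mathbb EX\ge\|\eta\|^2/5$. So $X\ge\|\eta\|^2/10$ with probability at least $1/10$.

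The columns are independent, so with probability at least $1-e^{-cd}$ some column has this property. Let $e$ be the coordinate vector of the first such column. Then (5) gives $\kappa^{-1/2}\sigma_m\le C\mathcal E$.

**The third term.** Let $k=\lceil d^2/m\rceil$ and $\ell=\lceil\gamma k\rceil$. Then $\gamma d/\kappa\le\ell\le\min\{k,4\gamma d\}$. Let $J$ index the $\ell$ entries of $\eta$ of largest modulus.

By (G3), the minimum-norm solution $e'$ of $(A_1)_Je'=\mathbf 1$ satisfies $\ell/(4d)\le\|e'\|^2\le4\ell/d$. Take $e=e'/\|e'\|$. For $j\in J$,
$$\frac d{4\ell}\le|z_j|^2\le\frac{4d}\ell\le K\kappa .$$
So $J\cap D=\emptyset$, and the sum in (5) is at least $d\sigma_\ell^2/4\ge d\sigma_k^2/4$. Hence $\kappa^{-1}\sigma_k\le C\mathcal E$.

**The first term.** By the inequalities of Markov and Chebyshev, each column $z$ of $A$ satisfies
$$\sum_j|z_j|^6\le24m\quad\text{and}\quad\Big|\sum_j\eta_j(|z_j|^2-1)\Big|\le2\|\eta\|$$
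with probability at least $1/2$. So some column $z=Ae$ does, with probability at least $1-2^{-d}$.

Multiplying (4) by $e^*$ gives $\sum_j\eta_j|z_j|^2=\sum_j\rho_j|z_j|^2$. By Cauchy–Schwarz and the bound on the second term,
$$m|\langle\eta\rangle|\le2\|\eta\|+2\sqrt{24m}\,\|Ah\|\le Cm\mathcal E .$$
Adding the three estimates gives $N(\eta)\le C\mathcal E$. ∎

## 4. Proof of Theorem 2: the upper bound

In Sections 4 and 5, constants may depend on $\varepsilon$ and $p$. We choose $d_0$ so that all events of probability $O(e^{-cd})$ have total probability at most $p/4$.

Comparing $F(\hat x)$ with $F(x_0)$ loses too much when the outliers are large. We compare instead with a point that fits the outliers as well as possible.

Let $\theta=\theta_-\in(0,1]$ be a constant, depending only on $\varepsilon$, to be fixed at the end. Write $\Psi=\Psi_\theta(\eta)$. It suffices to prove $\operatorname{dist}^2(\hat x,x_0)\le C\Psi$ when $\Psi\le c_0$, where $c_0>0$ is a small constant that may depend on $\theta$.

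**The rows without outliers.** Let $B=\{j:|\eta_j|>\theta\kappa\}$, $I=B^c$ and $\zeta=\eta\mathbf 1_I=u\mathbf 1_I$. Since $\|u\|^2\le m\kappa\Psi$, we have $|B|\le d\Psi/\theta^2$. For small $c_0$ it follows that
$$|B|\le\min\{\gamma,\varepsilon/2\}\,d,\qquad|\langle\zeta\rangle|\le|\langle u\rangle|+\frac{\kappa|B|}m\le2\sqrt\Psi,\qquad\frac{\sqrt d\,\|\zeta\|}m\le\sqrt\Psi\le\theta .$$
Put $M=m^{-1}\sum_j\zeta_ja_ja_j^*$. By (G1) with $t=d$, we have $\|M\|\le C_0\theta$ with $C_0$ absolute. Also $\mathbb E\,|a_j^*x_0|^2\|a_j\|^2=d+1$, so
$$\mathbb E\|Mx_0\|^2=\langle\zeta\rangle^2+\frac{d\|\zeta\|^2}{m^2}\le5\Psi .$$
Let $z=Ax_0$. By Markov's inequality, outside an event of probability $p/2$,
$$\|Mx_0\|^2\le20\Psi/p,\qquad\|z_B\|^2\le4|B|/p .$$

Let $F_I$ be the part of $F$ indexed by $I$. For $x=x_0+h$ and $H=xx^*-x_0x_0^*$,
$$\Delta(x):=\frac{F_I(x)-F_I(x_0)}m=\frac1m\sum_{j\in I}(a_j^*Ha_j)^2-4\operatorname{Re}(h^*Mx_0)-2h^*Mh.\tag{6}$$

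**The competitor.** For $j\in B$ let $y'_j=\sqrt{\max\{b_j,0\}}\;z_j/|z_j|$. This value minimizes $y\mapsto(|y|^2-b_j)^2$. It satisfies $|y'_j-z_j|^2\le\eta_j$ if $\eta_j>0$, and $|y_j'-z_j|^2\le|z_j|^2$ if $\eta_j<0$.

Let $h'$ be the minimum-norm solution of $A_Bh'=y'-z_B$, with $h'=0$ if $B$ is empty. By (G3), for small $c_0$,
$$\|h'\|^2\le\frac4d\Big(\sum_{\eta_j>\theta\kappa}\eta_j+\|z_B\|^2\Big)\le C\Psi\le1 .$$
Put $x'=x_0+h'$ and $H'=x'x'^*-x_0x_0^*$, so that $\|H'\|_F\le3\|h'\|$.

The matrix $H'$ depends only on $A_B$. So for $j\in I$,
$$\mathbb E\big[(a_j^*H'a_j)^2\mid A_B\big]=\|H'\|_F^2+(\operatorname{tr}H')^2\le3\|H'\|_F^2 .$$
By Markov's inequality and (6), $\Delta(x')\le C\Psi$ outside a further event of probability $p/4$.

**The comparison.** The point $x'$ minimizes every term of $F$ indexed by $B$, and $F(\hat x)\le F(x')$. Therefore $\Delta(\hat x)\le\Delta(x')\le C\Psi$.

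Choose the phase of $\hat x$ so that $s:=\|\hat x-x_0\|=\operatorname{dist}(\hat x,x_0)$. The set $I$ is deterministic and $|I|\ge\max\{(2+\varepsilon/2)d,\ m/2\}$, so Lemma 4(b) applies to $A_I$. Together with (1) and (6), it gives
$$c_1s^2-C\sqrt\Psi\,s-2C_0\theta s^2\le\Delta(\hat x)\le C\Psi,$$
where $c_1$ depends only on $\varepsilon$. Take $\theta=\min\{1,c_1/(4C_0)\}$. Then $s^2\le C\Psi$. ∎

## 5. Proof of Theorem 2: the lower bound

By unitary invariance, assume that $x_0$ is the first coordinate vector. Write $A=[z\ G]$, so that $z=Ax_0$ is independent of $G$.

We show that, with probability at least $1-p$, every local minimizer at distance $s\le s_0$ from $x_0$ satisfies $\Psi_{\theta_+}(\eta)\le Cs^2$. Here $s_0\in(0,1]$ is a small constant. This implies the lower bound.

### 5.1 Notation and events

Let $L\ge2$ be a large constant depending on $p$, and let $T_0=4L^2\kappa$. Let $T$ be the smallest number $T\ge T_0$ with
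$$\sum_j\min\{\eta_j^2/T^2,\,1\}\le\gamma d .$$
By continuity, equality holds if $T>T_0$. Define the deterministic quantities
$$t_j=\min\{|\eta_j|,T\},\qquad B=\{j:|\eta_j|>T\},\qquad\zeta=\eta\mathbf 1_{B^c},\qquad\Lambda=\frac T\kappa+|\langle\zeta\rangle| .$$
Then $|B|\le\gamma d$, $\ \|\zeta\|\le\|t\|\le T\sqrt{\gamma d}$, and $\Lambda\ge1$. Define also
$$W=\{j:1/L\le|z_j|\le L\},\qquad D_0=\{j:|z_j|^2>L^2\kappa\}.$$
We work on the intersection of three events.

**(E1)** The conclusion of Lemma 5 holds, $\|A_B\|\le2\sqrt d$, and $\|\sum_j\zeta_ja_ja_j^*\|\le Cm\Lambda$.

By Lemma 5, (G3) and (G1), this event fails with probability $O(e^{-cd})$. On it, Lemma 5 with $x=h=v=x_0$ gives $\|z_{D_0}\|^2\le Cd$ with $C$ absolute. So $|D_0|\le\gamma d$ for large $L$.

**(E2)** The following four inequalities hold:
$$\|t_W\|^2\ge\tfrac12\|t\|^2,\qquad\|\zeta z\|\le L\|t\|,\qquad\Big|\sum_j\zeta_j(|z_j|^2-1)\Big|\le L\|t\|,\qquad\|z_B\|^2\le L^2|B| .$$

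Since $\mathbb P(j\notin W)\le2/L^2$, the inequalities of Markov and Chebyshev show that (E2) fails with probability at most $7/L^2$. We take $L$ so large that this is at most $p/2$.

**(E3)** For a small absolute constant $\beta\in(0,\gamma]$ and every set $D$ with $|D|\le\beta d/\kappa$,
$$\|A^*q\|\ge\tfrac12\sqrt d\,\|q\|\qquad\text{for all }q\in\operatorname{span}(\zeta z)+\mathbb C^{B\cup D_0\cup D}.$$

To bound the failure probability, condition on a value of $z$ with $|D_0|\le\gamma d$. Each of these subspaces has dimension at most $1+3\gamma d\le4\gamma d$. By (G3) applied to $G^*$, the inequality fails on a given subspace with probability at most $2e^{-\gamma d}$. The number of sets $D$ is at most
$$\exp\Big(\frac{\beta d}\kappa\log\frac{e\kappa^2}\beta\Big).$$
For small $\beta$ this is at most $e^{\gamma d/2}$, uniformly in $\kappa\ge1$. So (E3) fails with probability $O(e^{-cd})$.

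### 5.2 The deterministic argument

Let $x_0+h$ be a local minimizer, with its phase chosen so that $\|h\|=s\le s_0$ is its distance from $x_0$. Put
$$w=Ah,\qquad y=z+w,\qquad\rho=|y|^2-|z|^2,$$
$$D=\{j:|w_j|^2>\kappa\},\qquad S=B\cup D_0\cup D .$$
The constants $C$ below do not depend on $s_0$.

Lemma 5 with $x=v=h$ gives $|D|\le Cds^2/\kappa$. For small $s_0$ this is at most $\beta d/\kappa$, so (E3) applies to $S$. Moreover
$$\|z_S\|^2\le L^2|B|+\|z_{D_0}\|^2+L^2\kappa|D|\le Cd,\tag{7}$$
$$|z_j|^2+|w_j|^2\le L^2\min\{|z_j|^2,\kappa\}+\min\{|w_j|^2,\kappa\}\qquad(j\notin S).\tag{8}$$

**Step 1: stationarity.** Define
$$q=(\eta-\rho)y-\zeta w+\rho y\mathbf 1_{S^c}.$$
Then $q_j=\zeta_jz_j$ for $j\notin S$, and $q_j=(\eta_j-\rho_j)y_j$ for $j\in B$. In particular $q\in\operatorname{span}(\zeta z)+\mathbb C^S$. By (2),
$$A^*q=-\sum_j\zeta_ja_ja_j^*h+A^*(\rho y\mathbf 1_{S^c}).$$
The first term has norm at most $Cm\Lambda s$, by (E1). For the second, note that $|\rho_jy_j|\le5(|z_j|^2+|w_j|^2)|w_j|$. By (8) and Lemma 5, its norm is at most $Cms$. With (E3) we obtain
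$$\tfrac12\sqrt d\,\|q\|\le\|A^*q\|\le Cm\Lambda s.\tag{9}$$

**Step 2: the variance.** Each index $j\in W$ is of one of three kinds.

* *$j\notin B\cup D$.* Then $j\notin S$, because $W\cap D_0=\emptyset$. So $t_j=|\zeta_j|\le L|q_j|$.
* *$j\in B$ and $|w_j|<1/(2L)$.* Then $1/(2L)\le|y_j|\le2L$, so $|\rho_j|\le4L^2\le T/2$. Hence $t_j=T\le4L|q_j|$.
* *$j\in D$, or $j\in B$ and $|w_j|\ge1/(2L)$.* There are at most $|D|+4L^2\|A_Bh\|^2\le Cds^2$ such indices, and each has $t_j\le T$.

By (E2), $\|t\|^2\le C(\|q\|^2+T^2ds^2)$. Since $Td\le m\Lambda$, (9) gives
$$\sqrt d\,\|t\|\le Cm\Lambda s.\tag{10}$$

**Step 3: the bias.** The vector $\zeta z-q$ is supported on $S$, so
$$\sum_j\zeta_j|z_j|^2=z^*q+z_S^*(\zeta z-q)_S .$$
Here $z^*q$ is the first coordinate of $A^*q$. By (E2), (7), (9) and (10),
$$m|\langle\zeta\rangle|\le L\|t\|+\|A^*q\|+C\sqrt d\,\big(L\|t\|+\|q\|\big)\le Cm\Lambda s.\tag{11}$$

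For small $s_0$, (11) gives $|\langle\zeta\rangle|\le\Lambda/2$, that is, $\Lambda\le2T/\kappa$. Then (10) gives $\|t\|^2\le CdT^2s^2$, which is less than $\gamma dT^2$ for small $s_0$. By the choice of $T$, this forces $T=T_0$. Hence
$$\Lambda\le C,\qquad|\langle\zeta\rangle|\le Cs,\qquad\|u\|^2\le\|t\|^2\le Cd\kappa^2s^2 .$$

In particular, at most $Cds^2$ indices have $|\eta_j|>\kappa$. The vectors $u$ and $\zeta$ differ only at these indices, and by at most $T_0$ at each. So $|\langle u\rangle|\le Cs+Cs^2$. We have proved
$$\langle u\rangle^2+\frac{\langle u^2\rangle}\kappa\le Cs^2,\qquad|B|\le Cds^2.\tag{12}$$

**Step 4: the positive outliers.** Fix $i\in B$. By (E3), $A_SA_S^*\succeq(d/4)I$. So there is a vector $v$ with
$$a_i^*v=1,\qquad a_j^*v=0\ \ \text{for }j\in S\setminus\{i\},\qquad\|v\|^2\le4/d .$$
Insert $v$ in (3), and use $b_j\ge\eta_j$ and $\zeta_i=0$. This gives
$$\eta_i-2|y_i|^2\le2\sum_{j\notin S}|y_j|^2|a_j^*v|^2-\sum_{j=1}^m\zeta_j|a_j^*v|^2\le Cm\|v\|^2\le C_1\kappa .$$
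The middle inequality uses (8), Lemma 5, (E1) and $\Lambda\le C$.

Set $\theta_+=\max\{4L^2,2C_1\}$. If $\eta_i>\theta_+\kappa$, then $i\in B$, and the last display gives $\eta_i\le4|y_i|^2$. Summing over these $i$ and using (E1), (E2) and (12),
$$\sum_{\eta_i>\theta_+\kappa}\eta_i\le8\|z_B\|^2+8\|A_Bh\|^2\le8L^2|B|+32ds^2\le Cds^2 .$$
Together with (12), this is $\Psi_{\theta_+}(\eta)\le Cs^2$. ∎

## 6. Heavy tails and the oversampling constants

### 6.1 Proof of Corollary 3

We apply Theorems 1 and 2 conditionally on $\eta$, with $p/4$ in place of $p$.

**Upper bounds.** The tail assumption gives $\mathbb E\eta_j^2\le C$ and
$$\mathbb E\,|\eta_j|^r\mathbf 1\{|\eta_j|>R\}\le CR^{r-\alpha}\qquad(r=1,2;\ R>0).$$
Let $k=\lceil d^2/m\rceil$, so that $m/k\le\kappa^2$. With $R=\kappa^{2/\alpha}$,
$$\mathbb E\sigma_k^2\le R^2+\frac mk\,CR^{2-\alpha}\le CR^2 .$$
Hence $\mathbb EN(\eta)\le C(\kappa^{-1/2}+\kappa^{2/\alpha-1})$. Markov's inequality and Theorem 1(a) give (a).

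Since $\eta_j$ is centered, $|\mathbb Eu_j|\le C\kappa^{1-\alpha}$. Therefore $\mathbb E\Psi_{\theta_-}(\eta)\le C(\kappa^{-1}+\kappa^{2-\alpha})$. Markov's inequality and Theorem 2 give (b) for $\min\{1,\operatorname{dist}\}$. By (a), $\operatorname{dist}\le C$ for a unit signal, so (b) follows.

**Lower bounds.** The condition $m\le cd^{3/2}$ says that $d/\kappa^2$ exceeds a large constant. By Chebyshev's inequality, a binomial variable whose mean exceeds a large constant is at least half its mean with probability at least $1-p/2$.

First let $x_0$ be a unit vector. Since $|\eta_j|\ge1$, we have $\Psi_{\theta_+}(\eta)\ge1/\kappa$. If $\alpha<3$, the number of indices with $\eta_j>\theta_+\kappa$ has mean $\frac12m(\theta_+\kappa)^{-\alpha}\ge cd/\kappa^2$. So with probability at least $1-p/2$ we also have $\Psi_{\theta_+}(\eta)\ge c\kappa^{2-\alpha}$. By Theorem 2, (b) is attained for all $\alpha>2$, and (a) is attained for $\alpha\ge4$.

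Now let $\alpha<4$. Put $R=\kappa^{2/\alpha}$ and take $\|x_0\|^2=R/(\theta_+\kappa)$. The number of indices with $\eta_j>R$ has mean $d/(2\kappa)$, so it is at least $d/(4\kappa)$ with probability at least $1-p/2$. Each of these indices has $\eta_j/\|x_0\|^2>\theta_+\kappa$. Thus $\Psi_{\theta_+}(\eta/\|x_0\|^2)\ge1/4$, and Theorem 2 gives
$$\|x_0\|\operatorname{dist}(\hat x,x_0)\ge c\|x_0\|^2\ge c'\kappa^{2/\alpha-1}.\qquad∎$$

### 6.2 The constants 4 and 2 are optimal

For $\eta=0$, both theorems assert exact recovery up to phase.

Heinosaari, Mazzarella and Wolf [HMW] (see also [BCMN]) proved that no family of fewer than $4d-2\log_2d-3$ vectors determines every $x_0\in\mathbb C^d$ up to phase. So Theorem 1(a) fails for large $d$ if $4+\varepsilon$ is replaced by a constant below 4.

Now fix a unit vector $x_0$, put $z=Ax_0$, and let $m\le2d-2$. The derivative of $x\mapsto|Ax|^2$ at $x_0$, restricted to $x_0^\perp$, is $h\mapsto2\operatorname{Re}(\bar z\,Ah)$. Conditionally on $z$, this is a real $m\times(2d-2)$ matrix with independent nondegenerate Gaussian rows. It is therefore almost surely surjective.

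By the implicit function theorem, the zero set of $F$ near $x_0$ is a manifold of dimension $2d-m\ge2$. It is not contained in the circle $\{e^{i\phi}x_0\}$. So Theorem 2 fails if $2+\varepsilon$ is replaced by a constant below 2.
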